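\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsrefs}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\Sig{Sig}
\DeclareMathOperator\Spin{Spin}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fs{{\mathfrak s}}
\newcommand\fh{{\mathfrak h}}
\newcommand\ft{{\mathfrak t}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fn{{\mathfrak n}}

\begin{document}
\title{Signatures of finite-dimensional representations\\ by taking traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the formula of Kalinov, Vogan and Xu
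for the signature of the invariant Hermitian form on an irreducible
finite-dimensional representation of a real reductive group. The
signature is the trace of the Cartan involution. We compute it from
the Casimir operator, using the facts that $\tr(AB)=\tr(BA)$ and that
the trace of an involution is an integer. The proof needs no Dirac
operator, no twisted character formula, and no structure theory of
restricted roots.
\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{subequations}
Let $G(\R)$ be the group of real points of a complex connected
reductive algebraic group $G$. Let $V$ be an irreducible
finite-dimensional complex representation of $G(\R)$ carrying a
nonzero invariant Hermitian form, of signature $(p,q)$. The form is
determined up to a real scalar, so the integer
\begin{equation}
  \Sig(V)=|p-q|
\end{equation}
depends only on $V$. The main theorem of Kalinov, Vogan and Xu
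\cite{KVX} is the closed formula
\begin{equation}\label{eq:main}
  \Sig(V)=2^{-r}\,\Big|\sum_{w\in W^1}\epsilon(w)
  \dim E\big(w(\lambda+\rho)-\rho_K\big)\Big|.
\end{equation}
Here $\lambda$ is the highest weight of $V$, the $E(\xi)$ are
irreducible representations of the Lie algebra of a maximal compact
subgroup, and the $\epsilon(w)$ are explicit signs. Our purpose is to
give a short proof of \eqref{eq:main} for every $G(\R)$ (Theorem
\ref{thm:Gsig}), together with the rule for the signs. The remaining
notation can wait until Section \ref{sec:weights}; none of it is
needed to state the result for the general linear group.
\end{subequations}

\begin{theorem}[\cite{KVX}]\label{thm:GLsig}
Let $\pi(\lambda)$ be the restriction to $GL(n,\R)$ of the irreducible
algebraic representation of $GL(n,\C)$ of highest weight
$\lambda=(\lambda_1,\ldots,\lambda_n)$.
\begin{enumerate}
\item The representation $\pi(\lambda)$ is irreducible. It is
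  Hermitian exactly when $\lambda_i=-\lambda_{n+1-i}$ for all $i$.
\item In that case put $m=[n/2]$, and let $\sigma$ be the irreducible
  representation of $\Spin(n)$ of highest weight
  $(\lambda_1+1/2,\ldots,\lambda_m+1/2)$. Then
  $$\Sig(\pi(\lambda))=\dim(\sigma)/2^{[(n-1)/2]}.$$
\end{enumerate}
\end{theorem}

The proof of \eqref{eq:main} in \cite{KVX} tensors $V$ with a spin
module. It rests on Parthasarathy's formula for the square of the
Dirac operator \cite{Pdirac}, on the computation of the kernel of that
operator in \cite{Kmult} and \cite{HKP}, and on a study of the
restricted root system and its Weyl group.

A second route starts from the classical observation that $p-q$ is the
trace of an operator implementing the Cartan involution $\theta$; see
Adams and Vogan \cite{AV}*{Section 1}. When $\theta$ is inner, this is
essentially a character value at an involution, and Weyl's formula
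applies (see \cite{Kar}, and compare the multiplets of \cite{GKRS}).
When $\theta$ is outer, one can appeal to Jantzen's twisted character
formula \cite{Jantzen}, locate $\theta$ among the twisted conjugacy
classes, and pass to a limit. This is done for $SL(3,\R)$ in
\cite{AV}. The difficulty then lies in the twisted formula, whose
proofs combine the folding of root systems with Verma modules
\cite{FRSS}, Lie algebra cohomology \cite{CCH}, an integration formula
\cite{Wendt}, or the geometric Satake equivalence \cite{Hopper}.

We start from the same observation, but compute the trace directly,
for inner and outer $\theta$ at once. The method is the one by which
Freudenthal \cite{Freud} proved Weyl's formula: take a trace of the
Casimir operator to get a differential equation, and then compare
lengths of weights. (A twisted form of this differential operator
appears in \cite{FP}.) The method requires knowing that a certain
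product $D$ is an eigenfunction of the Laplacian. Ordinarily that
comes from a denominator identity, which here would bring back the
folded root system. Instead we observe that if $D$ were not an
eigenfunction, {\em the differential equation would force a nonzero
integer to tend to zero}. This step, which we have not found
elsewhere, is what makes the proof short. Apart from standard
structure theory, we use only highest weight theory, the eigenvalue of
the Casimir operator, and Weyl's ordinary formulas for the maximal
compact subalgebra, all as in \cite{Knapp}*{Chapter V}.

Section \ref{sec:weights} fixes notation and expresses the signature
as a trace (Lemma \ref{lemma:trace}). Section \ref{sec:extremal}
computes the signs $\epsilon(w)$ and identifies them as leading
coefficients. Section \ref{sec:laplace} proves the differential
equation (Proposition \ref{prop:laplace}) and deduces Theorems
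\ref{thm:Gsig} and \ref{thm:GLsig}.

\section{Weights and Hermitian forms}\label{sec:weights}

\begin{subequations}
Write $\fg=\fk+\fs$ for the complexified Cartan decomposition defined
by $\theta$, and let $\ft(\R)$ be a maximal abelian subalgebra of
$\fk(\R)$. The centralizer of $\ft$ in $\fg$ is a Cartan subalgebra
\begin{equation}
  \fh=\ft+\fa,\qquad \fa\subset\fs
\end{equation}
(\cite{Knapp}*{Proposition 6.60}). No root of $\fh$ vanishes on $\ft$,
so we may fix a $\theta$-stable system $R^+$ of positive roots. Let
$\fn$ and $\fn^-$ be the sums of the positive and of the negative root
spaces, $\rho$ half the sum of $R^+$, and $W$ the Weyl group. The
weights of $\ft$ on $\fn\cap\fk$ form a positive system $R_K^+$ for
$\fk$, with half sum $\rho_K$ and Weyl group $W_K$. Write $E(\xi)$ for
the irreducible $\fk$-module of highest weight $\xi$, and put
\begin{gather}
  r=\dim(\fn\cap\fs)=(\dim\fg/\fh-\dim\fk/\ft)/2,\\
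  W^1=\{w\in W\mid w\theta=\theta w,\ \ (wR^+)|_\ft\supset R_K^+\}.
\end{gather}
\end{subequations}

The representation $V$ is irreducible under $\fg$. Indeed, by
Matsumoto's theorem \cite{BT}*{Th\'eor\`eme 14.4}, a maximally split
Cartan subgroup $H_s(\R)$ meets every component of $G(\R)$. This
abelian group has an eigenvector in the subspace of $V$ killed by a
system of positive root spaces for $H_s$. That vector generates an
irreducible $\fg$-submodule stable under $G(\R)$, which must be $V$.

The center of $\fg$ therefore acts by scalars, and it has no effect on
any term of \eqref{eq:main}. So we forget the group and {\em assume
that $\fg$ is semisimple}. The Killing form $B$ gives an inner product
$(\,,\,)$ on the real span of the roots. We identify $\ft^*$ with the
$\theta$-fixed part of $\fh^*$, so that restriction to $\ft$ is
orthogonal projection. In particular $\rho\in\ft^*$, and an element
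$w$ commuting with $\theta$ belongs to $W^1$ exactly when $w\rho$ is
strictly dominant for $R_K^+$.

Let $F(\lambda)$ be the irreducible $\fg$-module of dominant integral
highest weight $\lambda$, with highest weight vector $v_\lambda$.
Suppose that $\theta\lambda=\lambda$. Since $\theta\fn=\fn$, the twist
of $F(\lambda)$ by $\theta$ again has highest weight $\lambda$. Hence
there is a unique operator $\Theta$ on $F(\lambda)$ with
\begin{equation}\label{eq:Theta}
  \Theta X=\theta(X)\Theta\quad(X\in\fg),\qquad
  \Theta v_\lambda=v_\lambda.
\end{equation}
It satisfies $\Theta^2=1$, and it carries the weight space
$F(\lambda)_\phi$ to $F(\lambda)_{\theta\phi}$.

\begin{lemma}\label{lemma:trace}
Suppose $F(\lambda)$ has a nonzero $\fg(\R)$-invariant Hermitian form.
Then $\theta\lambda=\lambda$. After a change of sign if necessary, the
form is positive definite on the $+1$ eigenspace of $\Theta$ and
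negative definite on the $-1$ eigenspace, and $p-q=\tr\Theta$.
\end{lemma}

\begin{proof}
Choose a positive definite form $\langle\,,\,\rangle_c$ invariant
under the compact real form $\fk(\R)+i\fs(\R)$. The adjoint of
$X\in\fg(\R)$ for this form is $-\theta X$. Write the given form as
$\langle Av,v'\rangle_c$, with $A$ self-adjoint. Its invariance says
that $AX=\theta(X)A$. So $A^2$ is a positive scalar, which we make
equal to $1$ by rescaling $\langle\,,\,\rangle_c$. Now $Av_\lambda$ is
killed by $\fn$ and has weight $\theta\lambda$. Therefore
$\theta\lambda=\lambda$ and $A=\pm\Theta$.
\end{proof}

\section{Extremal weights}\label{sec:extremal}

From now on $\lambda$ is dominant integral and $\theta$-fixed. For
$w\in W^1$ the weight $w\lambda$ is also $\theta$-fixed, so $\Theta$
acts on the line $F(\lambda)_{w\lambda}$ by a sign $\epsilon(w)$. By
Lemma \ref{lemma:trace} this is the sign of the Hermitian form on that
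line, when the form is positive on $v_\lambda$. (The line is the whole
$\ft$-weight space of $w\lambda$, since no weight of $F(\lambda)$ is
longer than $\lambda$. So $\epsilon(w)$ is the sign defined in
\cite{KVX}.)

Let $\Pi$ be the set of simple roots fixed by $\theta$. Such a root is
{\em noncompact} if its root space lies in $\fs$.

\begin{lemma}\label{lemma:signs}
Every $w\in W^1$ is a product of reflections in roots of $\Pi$. If we
write $w\lambda=\lambda-\sum_{\beta\in\Pi}n_\beta\beta$, then
$$\epsilon(w)=\prod_{\beta\in\Pi\text{ noncompact}}(-1)^{n_\beta}.$$
\end{lemma}

\begin{proof}
If $\alpha\in R^+$ is not $\theta$-fixed and $X$ is a root vector for
it, then $X+\theta X$ is a nonzero element of $\fn\cap\fk$. Thus
$\alpha|_\ft\in R_K^+$, so $(\alpha,w\rho)>0$. This shows that
$I(w)=R^+\setminus wR^+$ consists of $\theta$-fixed roots. Any $w\ne1$
in $W$ with this property has a simple root $\beta\in\Pi$ in $I(w)$,
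and the smaller set $I(s_\beta w)=s_\beta(I(w)\setminus\{\beta\})$
again consists of $\theta$-fixed roots. The first assertion follows by
induction.

The line $F(\lambda)_{w\lambda}$ is spanned by a product of negative
simple root vectors applied to $v_\lambda$, in which the vector for
$-\beta$ occurs $n_\beta$ times. Now apply \eqref{eq:Theta}.
\end{proof}

\begin{subequations}\label{se:functions}
Choose a basis $\{X_j\}$ of $\fn$ consisting of joint eigenvectors for
$\ft$ and $\theta$:
\begin{equation}
  [H,X_j]=\alpha_j(H)X_j\quad(H\in\ft),\qquad
  \theta X_j=\eta_jX_j,\quad \eta_j=\pm1.
\end{equation}
The $\alpha_j$ are the restrictions of the positive roots, counted
with multiplicity. We work with two functions on $\ft$:
\begin{gather}
  \chi_\lambda(H)=\tr(\Theta e^H)=\sum_{\phi=\theta\phi}
  \tr\big(\Theta|F(\lambda)_\phi\big)\,e^{\phi(H)},\\
  D=\prod_j\big(e^{\alpha_j/2}-\eta_je^{-\alpha_j/2}\big)=D_KD_\fs.
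\end{gather}
Here $D_K$, the product of the factors with $\eta_j=1$, is the Weyl
denominator of $\fk$, and $D_\fs$ is the product of the other $r$
factors. Both $\chi_\lambda$ and $D$ are finite sums of exponentials
$e^\mu$ with {\em integer} coefficients. An {\em exponent} of such a
sum is a $\mu$ whose coefficient is not zero.
\end{subequations}

\begin{lemma}\label{lemma:leading}
For every $w\in W^1$,
$$\chi_\lambda=\epsilon(w)e^{w\lambda}+\cdots,\qquad
  D=e^{w\rho}+\cdots,$$
where each omitted exponent is the displayed one minus a nonempty sum
of elements of $(wR^+)|_\ft$.
\end{lemma}

\begin{proof}
The first formula holds because $w\lambda$ is the highest weight for
$wR^+$. For the second, replace $\alpha_j$ by $-\alpha_j$ whenever
$(\alpha_j,w\rho)<0$. This happens only when $\eta_j=-1$, so it does
not change $D$. The new $\alpha_j$ are the restrictions of the roots
in $wR^+$, and half their sum is $w\rho$. Now expand the product.
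\end{proof}

\section{Laplacian and signature calculation}\label{sec:laplace}

The gradient and Laplacian on $\ft$ are given by
$\nabla e^\mu=\mu\,e^\mu$ and $\Delta e^\mu=|\mu|^2e^\mu$.

\begin{proposition}\label{prop:laplace}
We have $\Delta(D\chi_\lambda)=|\lambda+\rho|^2D\chi_\lambda$. That
is, every exponent of $D\chi_\lambda$ has the same length as
$\lambda+\rho$.
\end{proposition}

\begin{proof}
\begin{subequations}
Let $\{Y_j\}$ be the basis of $\fn^-$ dual to $\{X_j\}$ under $B$.
Then $Y_j$ has weight $-\alpha_j$, and $\theta Y_j=\eta_jY_j$. So
$[X_j,Y_j]$ lies in $\fk$ and commutes with $\ft$; it is the element
of $\ft$ dual to $\alpha_j$. If $\{H_i\}$ and $\{Z_i\}$ are
orthonormal bases of $\ft$ and $\fa$, the Casimir operator is
\begin{equation}\label{eq:casimir}
  \sum_iH_i^2+\sum_iZ_i^2+\sum_j(X_jY_j+Y_jX_j),
\end{equation}
and it acts on $F(\lambda)$ by the scalar $|\lambda+\rho|^2-|\rho|^2$.

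Fix $H\in\ft$ with $D(H)\ne0$, and put $g=\Theta e^H$ and
$z_j=\eta_je^{\alpha_j(H)}\ne1$. Then $gZ_i=-Z_ig$ and
$gX_j=z_jX_jg$. Moving one factor around the trace, we get
$$\tr(gZ_i^2)=-\tr(gZ_i^2)=0,\qquad \tr(gX_jY_j)=z_j\tr(gY_jX_j).$$
The second equation gives
$$\tr\big(g(X_jY_j+Y_jX_j)\big)
  =\frac{z_j+1}{z_j-1}\tr\big(g[X_j,Y_j]\big)
  =\frac{z_j+1}{z_j-1}\,(\alpha_j,\nabla\chi_\lambda).$$
On the other hand, logarithmic differentiation of $D$ gives
$$2\,\frac{\nabla D}{D}=\sum_j\frac{z_j+1}{z_j-1}\,\alpha_j.$$
So the trace of $g$ times \eqref{eq:casimir} is
$$\big(|\lambda+\rho|^2-|\rho|^2\big)\chi_\lambda
  =\Delta\chi_\lambda+2(\nabla D,\nabla\chi_\lambda)/D.$$
Multiplying by $D$ and using the product rule for $\Delta$, we obtain
an identity of exponential sums
\begin{equation}\label{eq:key}
  \big(|\lambda+\rho|^2-\Delta\big)(D\chi_\lambda)=\chi_\lambda\cdot b,
  \qquad b=\big(|\rho|^2-\Delta\big)D.
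\end{equation}
It holds for every $\theta$-fixed dominant integral $\lambda$, and $b$
does not depend on $\lambda$.

It remains to prove that $b=0$. If not, choose an exponent $\nu$ of
$b$ with $(\nu,\rho)$ as large as possible, and let $b_\nu\ne0$ be its
coefficient. Then $\nu$ is an exponent of $D$ other than $\rho$, so
$(\rho-\nu,\rho)>0$ by Lemma \ref{lemma:leading} with $w=1$. Take
$\lambda=k\rho$ in \eqref{eq:key}, with $k$ a positive integer, and
compare coefficients of $e^{k\rho+\nu}$. By Lemma \ref{lemma:leading}
and the choice of $\nu$, the coefficient on the right is $b_\nu$.
Writing $m_k$ for the coefficient of $e^{k\rho+\nu}$ in
$D\chi_{k\rho}$, we find that
\begin{equation}
  m_k\,\big(2k(\rho-\nu,\rho)+|\rho|^2-|\nu|^2\big)=b_\nu.
\end{equation}
So $m_k$ is a nonzero integer which tends to zero as $k\to\infty$.
This is a contradiction.
\end{subequations}
\end{proof}

For $w\in W^1$, the weight $w(\lambda+\rho)$ is strictly dominant for
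$R_K^+$. It is integral for $\fk$, because it occurs in the
finite-dimensional module $F(\lambda+\rho)$. So the representations in
the next statement are defined.

\begin{theorem}[\cite{KVX}]\label{thm:Gsig}
Let $G$ be any complex connected reductive group defined over $\R$.
Let $V$ be an irreducible finite-dimensional representation of $G(\R)$
with a nonzero invariant Hermitian form of signature $(p,q)$,
normalized to be positive on the highest weight line. Write $\lambda$
for the restriction to $\ft$ of the highest weight. With the signs
$\epsilon(w)$ of Lemma \ref{lemma:signs}, put
$$\begin{aligned}
 p_0&=\sum_{w\in W^1,\ \epsilon(w)=+1}\dim E\big(w(\lambda+\rho)-\rho_K\big),\\
 q_0&=\sum_{w\in W^1,\ \epsilon(w)=-1}\dim E\big(w(\lambda+\rho)-\rho_K\big).
\end{aligned}$$
Then $p-q=(p_0-q_0)/2^r$. In particular, $\Sig(V)=|p_0-q_0|/2^r$.
\end{theorem}

\begin{proof}
By Section \ref{sec:weights} we may take $\fg$ semisimple and
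$V=F(\lambda)$, with $\theta\lambda=\lambda$. The function
$\chi_\lambda$ is the difference of the $\fk$-characters of the two
eigenspaces of $\Theta$, so it is $W_K$-invariant. So is $D_\fs$,
which has one even factor for each pair $\pm\alpha_j$ of nonzero
weights of $\fs$. Therefore $D\chi_\lambda$ is skew under $W_K$, and
is determined by its terms with strictly $R_K^+$-dominant exponent.

Let $\mu$ be such an exponent. For small $t>0$, the weight $\mu+t\rho$
is dominant and regular for a unique positive system $wR^+$, and $\mu$
is weakly dominant for this system. Since $\mu+t\rho$ is
$\theta$-fixed, $w$ commutes with $\theta$; since it is strictly
$R_K^+$-dominant, $w\in W^1$. By Lemma \ref{lemma:leading},
$\gamma=w(\lambda+\rho)-\mu$ is a sum of elements of $(wR^+)|_\ft$.
Each of these has positive inner product with $w(\lambda+\rho)+\mu$.
But Proposition \ref{prop:laplace} says that
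$$\big(\gamma,\,w(\lambda+\rho)+\mu\big)=|\lambda+\rho|^2-|\mu|^2=0.$$
So the sum is empty, and $\mu=w(\lambda+\rho)$.

Conversely, the weights $w(\lambda+\rho)$ for $w\in W^1$ are distinct,
and by Lemma \ref{lemma:leading} they occur in $D\chi_\lambda$ with
coefficients $\epsilon(w)$. Hence
$$D_KD_\fs\,\chi_\lambda=\sum_{w\in W^1}\epsilon(w)
  \sum_{x\in W_K}\sgn(x)\,e^{xw(\lambda+\rho)}.$$
Divide by $D_K$ and apply Weyl's character formula for $\fk$:
\begin{equation}
  D_\fs\,\chi_\lambda=\sum_{w\in W^1}\epsilon(w)
  \ch E\big(w(\lambda+\rho)-\rho_K\big).
\end{equation}
Now evaluate at $0\in\ft$. The right side is $p_0-q_0$. On the left,
$D_\fs(0)=2^r$, and $\chi_\lambda(0)=p-q$ by Lemma \ref{lemma:trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GLsig}]
Irreducibility holds because ${\mathfrak{gl}}(n,\R)$ spans
${\mathfrak{gl}}(n,\C)$. Since $\pi(\lambda)$ is defined over $\R$,
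its Hermitian dual is its contragredient, of highest weight
$(-\lambda_n,\ldots,-\lambda_1)$. This proves (1).

For (2) we specialize Theorem \ref{thm:Gsig}, as is done for even $n$
in \cite{KVX}. Take $\ft(\R)={\mathfrak{so}}(2)^m$, with its standard
coordinates $e_i$. Then $R_K^+$ consists of the $e_i\pm e_j$ with
$i<j$, and also the $e_i$ if $n$ is odd. The weights on $\fn\cap\fs$
are these together with the $2e_i$. Putting
$\xi=(\lambda_1+1/2,\ldots,\lambda_m+1/2)$, we get
$$r=|R_K^+|+m,\qquad \rho=2\rho_K+(1,\ldots,1),\qquad
  (\lambda+\rho)|_\ft=2(\xi+\rho_K).$$
Weyl's dimension formula is homogeneous of degree $|R_K^+|$ in the
highest weight plus $\rho_K$. So the term $w=1$ contributes
$2^{|R_K^+|}\dim\sigma$ to $p_0$, and hence $\dim(\sigma)/2^m$ to
$p-q$.

The involution $\theta$ reverses the Dynkin diagram. If $n$ is odd,
then $\Pi$ is empty and $W^1=\{1\}$, and we are done. If $n$ is even,
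then $\Pi$ consists of the single root $\beta=2e_m$. The reflection
$s_\beta$ permutes $R_K^+$, so $W^1=\{1,s_\beta\}$ and the two
dimensions are equal. Finally $n_\beta=2\lambda_m$ is even, so
$\epsilon(s_\beta)=1$ and $p-q=\dim(\sigma)/2^{m-1}$.
\end{proof}

\end{document}
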